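\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\E}{{\rm E}}
\renewcommand{\P}{{\rm P}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{Silverstein's Brownian bridge problem for the eigenvectors of sample covariance matrices, solved by a generalized four moment theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Expand a fixed unit vector in the eigenbasis of a large sample covariance matrix, and form the partial sums of its squared coordinates. For Gaussian data these sums, centered and scaled, converge to a Brownian bridge. Silverstein asked which other data have this property, and proved it for symmetric entries and vectors with coordinates $\pm p^{-1/2}$. We find the limit in $D[0,1]$ for general unit vectors and every limiting ratio $p/n\in(0,\infty)$. The entries need not be symmetric, and the fourth moment is replaced by the tail condition $t^4\P(|x_{11}|>t)\to0$. The limit is a Brownian bridge rescaled in one explicit direction. As a consequence, among all standardized entry laws, the Brownian bridge appears for every sequence of unit vectors if and only if $\E x_{11}^4=3$.
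\end{abstract}

\section{Introduction}

This paper concerns the eigenvectors of $S=n^{-1}XX^T$, where $X$ is a $p\times n$ matrix with i.i.d.\ standardized real entries. Let $\lambda_1\le\dots\le\lambda_p$ be the eigenvalues and $v_1,\dots,v_p$ orthonormal eigenvectors. For a nonrandom unit vector $u=u^{(n)}$ put $\pi_i=(v_i^Tu)^2$ and
\begin{equation}\label{W}
W_n(t)=\sqrt{p/2}\sum_{i\le pt}\big(\pi_i-1/p\big),\qquad 0\le t\le1 .
\end{equation}
For Gaussian entries the eigenvector matrix is Haar distributed, and $W_n$ converges to a Brownian bridge $B$ whatever $u$ is. Silverstein (1981) proposed this convergence as a criterion for an eigenvector matrix to be asymptotically Haar. It has remained open, to our knowledge, whether it holds for all $u$ when $\E x_{11}^4=3$; see Chapter 10 of Bai and Silverstein (2010) for the problem and its history. Our goal is to prove that it does, and to identify the limit when the fourth moment is different or infinite.

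Two lines of research lead to this work. The first deals with \eqref{W} itself. Silverstein (1984, 1989a) found the limits of the statistics $\sum_if(\lambda_i)(\pi_i-1/p)$ for polynomials $f$, and saw that the value $\E x_{11}^4=3$ is singled out. Bai, Miao and Pan (2007) and Pan and Zhou (2008) treated analytic $f$ and general populations, and the fourth cumulant term below is known from this literature. Yang (2024) reached test functions with H\"older continuous derivative and mesoscopic scales. A recent study of eigenvector statistics with analytic test functions is Li, Li and Wang (2026). None of these results gives tightness of $W_n$, which involves all step functions at once.

Tightness was proved by Silverstein (1990) for symmetric entries with a finite fourth moment and $u=p^{-1/2}(\pm1,\dots,\pm1)^T$. Silverstein (2022) extended this to several such vectors. The argument uses invariance under sign changes. For Wigner matrices, Bao, Pan and Zhou (2014) obtained the bridge when $\|u\|_\infty\to0$ and four moments match the Gaussian ones. For general $u$, the Kolmogorov distance between $\sum_i\pi_i\delta_{\lambda_i}$ and its limit was bounded by Xia, Qin and Bai (2013), and then by $n^{-1/2+\varepsilon}$ under eight moments by Xi, Yang and Yin (2020). The factor $n^\varepsilon$, which is also present in the isotropic local law of Bloemendal et al.\ (2014), rules out a direct proof of tightness.

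The second line is universality by replacement (Chatterjee, 2006; Tao and Vu, 2011). Jiang and Bai (2021) and Jiang, Hou and Bai (2019) proved a generalized four moment theorem for spiked eigenvalues. They reduce the problem to a small matrix of bilinear forms in a resolvent, and compare this matrix with its Gaussian version. A tail condition and a delocalization condition take the place of moment matching. We carry this idea over to eigenvectors.

Three things have to be added. First, the number of bilinear forms must grow with $n$, so the comparison needs a polynomial rate. Second, no such rate is available for the term that carries the fourth moment. We therefore keep this term unchanged, by placing it on both sides of the comparison. Third, the small spectral scales are controlled by an isotropic estimate that holds under the tail condition alone. Its proof uses the recursive moment method of Lee and Schnelli (2018) and He, Knowles and Rosenthal (2018), and the multiscale argument presented in Benaych-Georges and Knowles (2016).

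Section 2 gives the assumptions and the facts we quote. Section 3 contains the main results. Section 4 works out examples and Section 5 concludes. The two technical proofs are given in full in the Supplement.

\section{Problem Description and Preliminaries}

In an eigenspace of dimension greater than one, the basis is chosen uniformly at random. This convention matters only for the kernel of $S$.

\begin{description}
\item[Assumption A.] The entries $x_{ik}$ are i.i.d.\ copies of a real variable $x$ with $\E x=0$ and $\E x^2=1$, whose law does not depend on $n$.
\item[Assumption B.] $\omega(L):=\sup_{t\ge L}t^4\P(|x|>t)\to0$ as $L\to\infty$.
\item[Assumption C.] $c_n=p/n\to c\in(0,\infty)$.
\item[Assumption D.] The following sequence has a finite limit $\kappa$:
\[
\kappa_n=\sum_{i=1}^pu_i^4\Big\{\E\big[x^4I(u_i^2x^2\le\sqrt n)\big]-3\Big\}.
\]
\end{description}

Always $\kappa\ge-2$. If $\E x^4<\infty$, then $\kappa_n=(\E x^4-3)\sum_iu_i^4+o(1)$.

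Let $\lambda(\cdot)$ be the quantile function of the Mar\v cenko--Pastur law with ratio $c$, which has mean $1$ and variance $c$. Define
\[
\psi(t)=c^{-1/2}\int_0^t(\lambda(s)-1)\,ds,\qquad
B^\kappa=B+\big(\sqrt{1+\kappa/2}-1\big)\,\psi\int_0^1\psi'\,dB .
\]
Since $\psi(1)=0$ and $\int_0^1\psi'^2=1$, the process $B^\kappa$ is centered Gaussian with
\begin{equation}\label{cov}
\E B^\kappa(s)B^\kappa(t)=\min(s,t)-st+\tfrac\kappa2\,\psi(s)\psi(t).
\end{equation}

\subsection{Location of the spectrum}

Put $\sigma_i=\lambda_i^{1/2}$, let $F_n$ be their empirical distribution function, and let $F$ be its Mar\v cenko--Pastur limit. Then $F$ is continuous on $[0,\infty)$ and $t_0:=F(0)=(1-1/c)_+$. We quote two results.

\begin{itemize}
\item Under A--C, $\lambda_p\to(1+\sqrt c)^2$ in probability (Silverstein, 1989b).
\item Let $Z$ be an $N\times k$ matrix, $N\ge k$, with entries as in A. Its smallest singular value is below $\varepsilon(\sqrt{N+1}-\sqrt k)$ with probability at most $(C\varepsilon\log(1/\varepsilon))^{N-k+1}+e^{-N/C}$. Here $\varepsilon>0$ is small and $C$ depends on the law of $x$ (Livshyts, 2021).
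\end{itemize}

Fix $R=2+\sqrt c$ and a small $c_*>0$. Let $E_0=c_*|c_n-1|$ if $|p-n|\ge\log n$, and $E_0=0$ otherwise. By these results and the Mar\v cenko--Pastur theorem, with probability tending to one,
\begin{equation}\label{gap}
\text{no }\sigma_i\text{ lies in }(0,E_0]\cup[R,\infty),\qquad\text{and}\qquad\sup_{E\ge0}|F_n(E)-F(E)|=o(1).
\end{equation}

\subsection{Resolvents}

Let $H=n^{-1/2}\left(\begin{smallmatrix}0&X\\X^T&0\end{smallmatrix}\right)$, indexed by $I\cup J$ with $|I|=p$ and $|J|=n$. Let $h_a$ be its $a$th column. For $w=E+iy$ with $y>0$ put $G=(H-w)^{-1}$. We write $G_I$ for the $I\times I$ block, and $\tr_I,\tr_J$ for the partial traces. The resolvent with the indices in $T$ deleted is $G^{(T)}$. It is extended by zeros, and so is $u$. The Schur complement formula gives
\begin{equation}\label{schur}
G_{aa}=\frac{-1}{w+h_a^TG^{(a)}h_a},\qquad
G=G^{(a)}+G_{aa}(e_a-G^{(a)}h_a)(e_a-G^{(a)}h_a)^T .
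\end{equation}
For real $v$ we have $|Gv|^2=\Im(v^TGv)/y$. Together with \eqref{schur}, this shows that deleting one index changes $\tr_IG$ and $\tr_JG$ by at most $1/y$. Also
\begin{equation}\label{trid}
\tr_JG=\tr_IG+(p-n)/w .
\end{equation}

Let $m_1$ be the Stieltjes transform of the symmetrized Mar\v cenko--Pastur law $\mu_n$ of singular values, with ratio $c_n$. Put $m_2=c_nm_1+(c_n-1)/w$. This is also the Stieltjes transform of a probability measure, and
\begin{equation}\label{mp}
m_1(w+m_2)=m_2(w+c_nm_1)=-1,\qquad
m_1^2m_2=\frac1{c_n}\int\frac{t^2-1}{t-w}\,\mu_n(dt).
\end{equation}
The last identity follows from the first, since both of its sides equal $\{w+(w^2-1)m_1\}/c_n$.

Fix a sufficiently small absolute constant $\theta>0$, and set
\[
\tau=\theta/20,\quad \eta=n^{-1/2-\tau},\quad y_0=n^{-\theta},\quad
\cD=\{w:E_0\le E\le R,\ \eta\le y\le1\}.
\]
On $\cD$ the quantity $(c_n-1)/w$ is bounded, and hence so is $m_1$.

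An event holds with high probability (w.h.p.) if its probability is at least $1-n^{-D}$ for every $D$ and all large $n$. We write $\xi\prec\alpha$ if $|\xi|\le n^\varepsilon\alpha$ w.h.p.\ for every $\varepsilon>0$.

\section{Main Results}

We first modify the entries. We then state the limit theorem, and introduce the generalized four moment theorem at the point of its proof where it is needed.

\subsection{Truncation and Centralization}

Choose $\delta_n\to0$ with $\delta_n\ge1/\log n$ and $\delta_n^{-4}\omega(n^{1/4}/2)\to0$. Put
\[
L_i=\min\big(\delta_n\sqrt n,\ n^{1/4+\tau}|u_i|^{-1/2}\big).
\]
Let $\cX$ be the class of $p\times n$ matrices with independent entries such that
\[
\E x_{ik}=0,\qquad \E x_{ik}^2=1,\qquad \E x_{ik}^4\le C\log n,\qquad |x_{ik}|\le L_i .
\]

\begin{lemma}\label{trunc}
Under A--C, $X$ equals a matrix in $\cX$ with probability tending to one.
\end{lemma}

\begin{proof}
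Consider an entry $x$ in row $i$, and let $L=L_i/2$ and $q=2\omega(L)/L^4$. If $q=0$, leave the entry unchanged. Otherwise let $\mathcal B$ be the union of $\{|x|>L\}$ and an independent event of probability $q$. Since $\E x^2I(|x|>L)\le qL^2$, we have $\E(x^2\mid\mathcal B)\le L^2+1$.

On $\mathcal B$, replace $x$ by its conditional mean plus an independent sign times its conditional standard deviation. The first two moments are unchanged, and the new entry is bounded by $2L$. Its fourth moment is $O(\log n)$ by Assumption B. The expected number of altered entries is at most
\[
Cn\sum_i\omega(L_i/2)L_i^{-4}\le C\omega(n^{1/4}/2)\,(\delta_n^{-4}+1)\to0 .\qedhere
\]
\end{proof}

\subsection{A Generalized Four Moment Theorem for Eigenvectors and Its Application}

\begin{theorem}\label{main}
Under Assumptions A--D, $W_n\Rightarrow B^\kappa$ in $D[0,1]$. Under A--C, $W_n\Rightarrow B$ if and only if $\kappa_n\to0$.
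\end{theorem}

\begin{proof}
By Lemma \ref{trunc} we may use estimates proved for the class $\cX$.

\emph{Step 1: smoothing.} Put $V(E)=W_n(F_n(E))$ for $0\le E\le R$. Define
\[
\nu=\tfrac12\sum_i(\pi_i-1/p)(\delta_{\sigma_i}+\delta_{-\sigma_i}),\qquad
s(w)=\int\frac{\nu(dt)}{t-w}=u^TGu-\frac1p\tr_IG .
\]
The measure $\nu$ has total mass zero, so $V(E)=\sqrt{2p}\,\nu(-\infty,E]$. Convolving $\nu$ with the Cauchy law of scale $y$ turns $V$ into
\begin{equation}\label{Vy}
V_y(E)=-\frac{\sqrt{2p}}\pi\int_y^\infty\Re s(E+it)\,dt,\qquad
V_y'(E)=\frac{\sqrt{2p}}\pi\Im s(E+iy).
\end{equation}
The following estimate is proved in the Supplement.

\begin{proposition}\label{local}
For $X\in\cX$, w.h.p.\ and simultaneously for all $w\in\cD$,
\[
|u^TGu|+p^{-1}|\tr_IG|\le C,\qquad |s(w)|\le n^{-1/2+3\tau}y^{-3/4}.
\]
\end{proposition}

The first bound gives
\begin{equation}\label{mass}
\sum_{i:\,|\sigma_i-E|\le t}(\pi_i+1/p)\le Ct\qquad(E_0\le E\le R,\ t\ge\eta),
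\end{equation}
and likewise $|\nu|[E-t,E+t]\le Ct$. The smoothed and unsmoothed indicators of $(-\infty,E]$ differ at a point $t$ by at most $C\eta/(\eta+|t-E|)$. A dyadic sum therefore gives $|V-V_\eta|\le C\sqrt p\,\eta\log n\to0$ on $[E_0,R]$. The second bound and \eqref{Vy} give, on the same interval,
\[
|V_\eta-V_{y_0}|\le Cn^{3\tau}y_0^{1/4}\to0,\qquad |V_{y_0}'|\le y_0^{-1}.
\]

Let $K=\lceil y_0^{-2}\rceil$. For a function $f(w)$, let $\cL f\in C[0,R]$ be the piecewise linear function whose value at $jR/K$, for $0\le j\le K$, is
\[
-\frac{\sqrt{2c_n}}\pi\int_{y_0}^\infty\Re f\big(\max(jR/K,E_0)+iy\big)\,dy .
\]
Put $\widehat V(X)=\cL(\sqrt n\,s)$ and $\Psi_n=\cL(m_1^2m_2)$. By \eqref{gap}, $V$ is constant on $[0,E_0]$ with probability tending to one. We have thus shown that
\begin{equation}\label{approx}
\sup_{[0,R]}|V-\widehat V(X)|\to0\quad\text{in probability}.
\end{equation}
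The same dyadic sum applies to the signed measure in \eqref{mp}, because $m_1$ is bounded on $\cD$. It shows that $\Psi_n\to2^{-1/2}\psi\circ F$ uniformly.

\emph{Step 2: replacement.} Define
\[
\zeta(X)=n^{-1/2}\sum_{i,k}u_i^2(x_{ik}^2-1).
\]
The next theorem says that the law of the entries affects $\widehat V$ only through $\zeta$. Its proof is also in the Supplement.

\begin{theorem}[Generalized four moment theorem for eigenvectors]\label{g4mt}
Let $X,Y\in\cX$ be independent. For every $1$-Lipschitz $\Phi:C[0,R]\to[-1,1]$,
\[
\Big|\E\Phi\big(\widehat V(X)+\Psi_n\zeta(Y)\big)-\E\Phi\big(\widehat V(Y)+\Psi_n\zeta(X)\big)\Big|\le Cn^{-\theta/2}.
\]
\end{theorem}

\emph{Step 3: the limit of $V$.} Pass to a subsequence along which $\sum_iu_i^4\to\ell$. By Assumption B, for each $\varepsilon>0$,
\[
n\sum_i\P(u_i^2x^2>\varepsilon\sqrt n)\to0,\qquad
\sqrt n\sum_iu_i^2\,\E x^2I(u_i^2x^2>\sqrt n)\to0 .
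\]
Truncate the summands of $\zeta(X)$ at $u_i^2x_{ik}^2\le\sqrt n$. The truncated sum has mean $o(1)$ and variance $\kappa_n+2\ell+o(1)$, and it satisfies Lindeberg's condition. Hence $\zeta(X)\Rightarrow N(0,\kappa+2\ell)$ under Assumption D.

Take $Y$ Gaussian, modified as in Lemma \ref{trunc}. Then $\zeta(Y)\Rightarrow N(0,2\ell)$. Also $\widehat V(Y)\Rightarrow B\circ F$, by the Haar case, \eqref{gap} and \eqref{approx}. Theorem \ref{g4mt} now gives
\[
\widehat V(X)+\Psi_n\zeta(Y)\Rightarrow B\circ F+\sqrt{\kappa/2+\ell}\;\xi\;\psi\circ F,
\]
where $\xi$ is standard normal and independent of $B$. Since $\Psi_n\zeta(Y)$ is tight, so is $\widehat V(X)$. The two terms on the left are independent, and the second has a Gaussian limit. Dividing the finite dimensional characteristic functions, we obtain from \eqref{cov} that
\begin{equation}\label{Vlim}
\widehat V(X)\Rightarrow B^\kappa\circ F .
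\end{equation}

\emph{Step 4: from $V$ to $W_n$.} Let $k=\dim\ker S$, so that $k/p\to t_0$. For $j>k$, \eqref{mass} bounds the mass of the eigenspace of $\sigma_j$. With \eqref{gap} this gives, uniformly in $j>k$,
\[
W_n(j/p)=V(\sigma_j)+O(\sqrt p\,\eta),\qquad F(\sigma_j)=j/p+o(1).
\]
By \eqref{approx}, \eqref{Vlim} and Skorokhod's representation, we may therefore assume that $W_n-B^\kappa\to0$ uniformly on $[k/p,1]$.

For $1\le j\le k$, the random choice of basis in the kernel gives
\[
W_n(j/p)=\frac jk\,V(0)+\sqrt{\frac pk}\Big(\frac kp+\sqrt{\frac2p}\,V(0)\Big)W^{(k)}(j/k).
\]
Here $W^{(k)}$ is the Haar version of \eqref{W} in dimension $k$, and it is independent of $S$. If $t_0=0$, the right side tends to zero uniformly. If $t_0>0$, it converges to $(t/t_0)B^\kappa(t_0)+\sqrt{t_0}\,\widetilde B(t/t_0)$, with an independent bridge $\widetilde B$. Since $\psi$ is linear on $[0,t_0]$, this is the conditional law of $B^\kappa$ on $[0,t_0]$ given its values on $[t_0,1]$. The first assertion follows.

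For the second assertion, suppose that $\kappa_n\to\kappa\in[-2,\infty]$ along a subsequence, with $\kappa\ne0$. If $\kappa$ is finite, the limit is not $B$, by \eqref{cov}. If $\kappa=\infty$, the truncation in Step 3 shows that $\zeta(X)/\sqrt{\kappa_n}\Rightarrow N(0,1)$. Apply Theorem \ref{g4mt} at a point $E$ with $\psi(F(E))\neq0$. It shows that $\widehat V(X)(E)$ is not tight, so neither is $W_n$.
\end{proof}

The solution of Silverstein's problem needs no tail assumption.

\begin{corollary}\label{iff}
Under Assumptions A and C, $W_n\Rightarrow B$ for every sequence of unit vectors if and only if $\E x^4=3$.
\end{corollary}

\begin{proof}
If $\E x^4<\infty$, Assumption B holds and Theorem \ref{main} applies, with $u=e_1$ for necessity. It remains to show that $\E x^4<\infty$ if $\sup|W_n|$ is tight for $u=e_1$.

In that case, summation by parts gives
\[
(S+1)^{-1}_{11}-p^{-1}\tr(S+1)^{-1}=O_P(n^{-1/2}).
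\]
Let $r^T$ be the first row of $X$ and $X'$ the matrix of the remaining rows. Put $M=(1+X'^TX'/n)^{-1}$. Then $1/(S+1)^{-1}_{11}=1+r^TMr/n$. The normalized trace is bounded below in probability, and it is within $O(1/p)$ of a function of $X'$. Hence $r^TMr$ is within $O_P(\sqrt n)$ of a function of $X'$.

The off-diagonal part of $r^TMr$ has second moment at most $2n$. Subtracting the same expression for an independent copy $\tilde r$ of $r$, we see that $n^{-1/2}\sum_kM_{kk}(r_k^2-\tilde r_k^2)$ is tight. Now $M_{kk}\ge(1+|X'e_k|^2/n)^{-1}$. So, with probability tending to one, at least half of the $M_{kk}$ exceed $1/(1+3c)$. By the contraction principle for symmetric variables (Ledoux and Talagrand, 1991, Theorem 4.4), the sum $n^{-1/2}\sum_{k\le n/2}(r_k^2-\tilde r_k^2)$ is tight. The converse of the central limit theorem gives $\E x^4<\infty$.
\end{proof}

\section{Examples}

\subsection{Case I: a coordinate vector}

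Let $u=e_1$ and $\E x^4<\infty$. Then $\kappa=\E x^4-3$, and $\int\psi'\,dB^\kappa$ has variance $(\E x^4-1)/2$. This can be checked directly. The corresponding statistic is
\[
\sqrt{p/(2c)}\sum_i\lambda_i(\pi_i-1/p)=\sqrt{p/(2c)}\,(S_{11}-p^{-1}\tr S),
\]
and it has the same limiting variance. For entries $\pm1$ this statistic vanishes identically. In that case $\kappa=-2$, and the limit is the bridge conditioned on $\int\psi'\,dB=0$.

\subsection{Case II: a delocalized vector}

Assumption B implies $|\kappa_n|\le C\log n\sum_iu_i^4$. So the limit is the Brownian bridge whenever $\sum_iu_i^4=O(1/\log^2 n)$, even for skewed entries with infinite fourth moment. If $\E x^4<\infty$, it suffices that $\|u\|_\infty\to0$. In either case, for $c\le1$,
\[
\sqrt{p/2}\;\sup_{E}\Big|\sum_{\lambda_i\le E}(\pi_i-1/p)\Big|\Rightarrow\sup_{0\le t\le1}|B(t)|,
\]
which is the Kolmogorov distribution.

\section{Conclusion}

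Under the tail condition, the law of the entries enters the limit of $W_n$ through the single number $\kappa$, and only in the direction $\psi$. Corollary \ref{iff} determines exactly which entry laws meet Silverstein's criterion for all vectors. We have not treated general population covariances or complex entries. We also leave open how far Assumption B can be weakened for particular delocalized vectors.

\appendix
\section{Supplement}

We use three elementary facts. Let $x$ be a row or a column of a matrix in $\cX$, let $a,M,N$ be nonrandom, and let $M$ be symmetric. The inequalities of Burkholder and Minkowski give
\begin{equation}\label{mom}
\|a^Tx\|_4\le C(\log n)^{1/4}|a|,\qquad
\Big\|\sum_{i\ne j}M_{ij}x_ix_j\Big\|_4\le C(\log n)^{1/2}\|M\|_{\rm HS}.
\end{equation}
Direct expansion gives
\begin{equation}\label{covq}
\E(x^TMx-\tr M)\,x^TNx=2\tr MN+\sum_i(\E x_i^4-3)M_{ii}N_{ii}.
\end{equation}
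For independent centered pairs $(\alpha_i,\beta_i)$, it also gives
\begin{equation}\label{pair}
\E\Big|\sum\alpha_i\Big|^2\Big|\sum\beta_i\Big|^2\le3\sum\E|\alpha_i|^2\sum\E|\beta_i|^2+\sum\E|\alpha_i\beta_i|^2 .
\end{equation}

For $k\in J$, let $\E_k$ be the expectation over column $k$, and let $\|\cdot\|_{q,k}$ be the corresponding $L^q$ norm. Put
\[
b=\frac{-1}{w+n^{-1}\tr_IG},\quad b_k=\frac{-1}{w+n^{-1}\tr_IG^{(k)}},\quad
\epsilon_k=h_k^TG^{(k)}h_k-\frac1n\tr_IG^{(k)} .
\]
By \eqref{schur},
\begin{equation}\label{exp}
G_{kk}=b_k+b_kG_{kk}\epsilon_k=b_k+b_k^2\epsilon_k+b_k^2G_{kk}\epsilon_k^2 .
\end{equation}
Split $\epsilon_k=\epsilon_k^o+\epsilon_k^d$ into its off-diagonal and diagonal parts. Use \eqref{mom}, Rosenthal's inequality and $\E x_{ik}^8\le Cn^2\log n$. Up to powers of $\log n$, we get
\begin{equation}\label{eps}
\|\epsilon_k^o\|_{4,k}\le n^{-1}\|G_I^{(k)}\|_{\rm HS},\qquad
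\|\epsilon_k^d\|_{4,k}\le n^{-1/4}\max_i|G_{ii}^{(k)}| .
\end{equation}

\subsection{Proof of Proposition \ref{local}}

All bounds in this subsection are uniform in $w\in\cD$. They also hold, with the same proofs, after a bounded number of indices is deleted from $H$. Every quantity that is integrated is at most $n^C$ for some $C$, so exceptional events are harmless in expectations.

\begin{lemma}\label{ld}
Let $h$ be a column of $H$. Let $M$ be nonrandom and symmetric, with $|M_{ab}|\le1$ and $\sum_b|M_{ab}|^2\le n^{2/3}$. For each fixed $\varepsilon>0$, w.h.p.
\[
\|Mh\|_\infty\le\varepsilon,\qquad |h^TMh-\E h^TMh|\le\varepsilon .
\]
\end{lemma}

\begin{proof}
In this proof $h_b$ denotes the $b$th coordinate of $h$. Let $\phi=n^{-1/8}$, and let $h'_b$ be $h_bI(|h_b|\le\phi)$ minus its mean. These means have total absolute value $o(1)$. Also $\P(|h_b|>\phi)\le Cn^{-3/2}\log n$. So for each $D$, with probability at least $1-n^{-D}$, at most $C_D$ coordinates exceed $\phi$. Each of them is at most $\delta_n$. Hence $\sum_b|h_b-h'_b|$ is w.h.p.\ smaller than any fixed positive constant. Moreover $\sum_b|\E h_b^2-\E h_b'^2|=o(1)$. It therefore suffices to prove the lemma for $h'$.

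By Rosenthal's inequality, for every index set $T$,
\[
\Big\|\sum_{b\in T}M_{ab}h'_b\Big\|_q\le C_q(n^{-1/6}+\phi n^{1/q}).
\]
The centered diagonal part of $h'^TMh'$ obeys the same bound. The off-diagonal part is the martingale $2\sum_ah'_aZ_a$, where $Z_a=\sum_{b<a}M_{ab}h'_b$. By the martingale form of Rosenthal's inequality, its $L^q$ norm is at most $C_q(1+\phi n^{1/q})\max_a\|Z_a\|_q$. Take $q$ large and apply Markov's inequality.
\end{proof}

\begin{lemma}\label{diag}
For $w\in\cD$, w.h.p.\ all entries of $G$ are at most $C$ in modulus, and $|G_{aa}|$, $|b|$ and $|w+b|$ lie in $[1/C,C]$.
\end{lemma}

\begin{proof}
Let $\Gamma(w)$ be the maximum of all $|G_{ab}|$ and all $1/|G_{aa}|$. Since
\[
|\partial_yG_{ab}|\le(\Im G_{aa}\Im G_{bb})^{1/2}/y,
\]
halving $y$ at most doubles $\Gamma$. For $y\in[1/2,1]$ we have $\Gamma\le C$ w.h.p., by \eqref{schur} and Lemma \ref{ld} with $M$ the identity.

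Suppose that $\Gamma(w)\le2\Gamma_0$ for a constant $\Gamma_0$. By \eqref{schur}, the entries of $G^{(a)}$ are then bounded by a constant, and its rows have squared norm $O(1/\eta)$. Apply Lemma \ref{ld} conditionally on $G^{(a)}$. Write $g_1=p^{-1}\tr_IG$ and $g_2=n^{-1}\tr_JG$. W.h.p.\ on this event, $G_{ab}=o(1)$ for $a\ne b$, and
\[
G_{ii}(w+g_2)=-1+o(1)\quad(i\in I),\qquad
G_{kk}(w+c_ng_1)=-1+o(1)\quad(k\in J).
\]
Average the first relation and use \eqref{trid}. This gives
\[
g_1\big(w+c_ng_1+(c_n-1)/w\big)=-1+o(1).
\]
The coefficients are bounded on $\cD$. So $g_1$ and $g_2$ are bounded by a constant that does not depend on $\Gamma_0$. By the two averaged relations, $|w+g_2|$ and $|w+c_ng_1|$ are also bounded above and below by such constants. Hence $\Gamma\le\Gamma_0$ if $\Gamma_0$ was chosen large enough. Also $b=g_2+o(1)$, which gives the bounds on $b$ and $w+b$. Induction over $O(\log n)$ halvings of $y$ completes the proof.
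\end{proof}

Let $A$ be $uu^T$ or $p^{-1}$ times the identity on $I$. In both cases $A=\sum_l\alpha_la_la_l^T$, with real unit vectors $a_l$ and $\alpha_l\ge0$ of total mass one. Put
\[
Q=\tr AG,\qquad Q_k=\tr AG^{(k)},\qquad P=(w+b)Q+\tr A,\qquad P_k=(w+b_k)Q_k+\tr A .
\]

\begin{lemma}\label{rec}
Fix $w\in\cD$. Suppose that $\tr AG^{(T)}\prec n^\tau$, uniformly over sets $T$ of any fixed size. Then $P\prec\alpha:=n^{-1/2+2\tau}y^{-3/4}$.
\end{lemma}

\begin{proof}
\emph{Effect of one column.} We first show that
\begin{equation}\label{one}
Q-Q_k\prec n^{-1/2+2\tau}.
\end{equation}
For the normalized identity, the left side is at most $1/(py)$. For $A=uu^T$, put $z_a^T=h_a^TG^{(T\cup\{a\})}u$ for $a\notin T$. By \eqref{schur},
\[
(G^{(T)}u)_a=G^{(T)}_{aa}(u_a-z_a^T),\qquad Q-Q_k=G_{kk}(z_k^\emptyset)^2 .
\]
By hypothesis, $|G^{(T)}u|^2/n\prec n^{-1/2+2\tau}$. For $q\ge4$, the definition of $\cX$ gives
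\[
\sum_b\E|H_{ab}u_b|^q\le n^{(-1/4+\tau)q},\qquad \sum_b\E|H_{ab}|^q\le Cn^{-1}\log n .
\]
Let $M_j$ be the maximum of $\E|z_a^T|^q$ over $a$ and $|T|=j$. Rosenthal's inequality in $h_a$ and Lemma \ref{diag} yield, for every $\varepsilon>0$,
\[
M_j\le n^{(-1/4+\tau+\varepsilon)q}+C_qn^{-1}(\log n)\,M_{j+1}.
\]
Since $M_j\le n^{2q}$, a bounded number of iterations gives $z_k^\emptyset\prec n^{-1/4+\tau}$. This proves \eqref{one}.

We also have $b-b_k\prec1/(ny)$. Put $\rho_k=h_k^TG^{(k)}Ah_k$. Note that $\sum_l\alpha_l|G^{(k)}a_l|^2=\Im Q_k/y$. By \eqref{schur}, \eqref{mom} and \eqref{one},
\begin{equation}\label{cond}
P-P_k\prec\alpha,\qquad
\|P-P_k\|_{2,k}\prec\frac{n^\tau}{ny},\qquad
\|\rho_k\|_{2,k}\prec\frac{n^{\tau/2}}{n\sqrt y}.
\end{equation}

\emph{Conditional means.} The identity $\tr A(H-w)G=\tr A$ and \eqref{schur} give
\[
P=bQ-\sum_kG_{kk}\rho_k .
\]
Insert the second expansion in \eqref{exp}. We have $\E_k\rho_k=Q_k/n$. By \eqref{covq} and Lemma \ref{diag}, $\E_k\epsilon_k\rho_k\prec n^{-2+\tau}/y$. Since $\|G^{(k)}\|_{\rm HS}^2\prec n/y$, \eqref{eps} and \eqref{cond} give
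\[
\E_k|\epsilon_k|^2|\rho_k|\prec\Big(\frac1{ny}+n^{-1/2}\Big)\frac{n^{\tau/2}}{n\sqrt y}.
\]
Both errors are $\prec\alpha/n$. By \eqref{one}, $b_kQ_k-bQ\prec\alpha$. Therefore
\[
P=-\sum_k\varphi_k+r,\qquad \varphi_k=(1-\E_k)G_{kk}\rho_k,\qquad r\prec\alpha .
\]

\emph{High moments.} Let $f(P)=P^{q-1}\overline P^{\,q}$. Since $P_k$ does not depend on column $k$, we have $\E\varphi_kf(P_k)=0$. By \eqref{cond},
\[
f(P)-f(P_k)\prec|P-P_k|\,(|P_k|+\alpha)^{2q-2},\qquad
\E_k|\varphi_k||P-P_k|\prec\alpha^2/n .
\]
Also $|P_k|\prec|P|+\alpha$. Hence, for all $\varepsilon,D>0$,
\[
\E|P|^{2q}\le n^\varepsilon\Big\{\alpha^2\,\E(|P|+\alpha)^{2q-2}+\alpha\,\E|P|^{2q-1}\Big\}+n^{-D}.
\]
H\"older's inequality gives $\|P\|_{2q}\le C_qn^\varepsilon\alpha$. Since $q$ is arbitrary, $P\prec\alpha$.
\end{proof}

On $\cD$ we have $\alpha\le n^{-1/8+3\tau}$. So the conclusion of Lemma \ref{rec}, with Lemma \ref{diag}, implies $|Q|\le C$ w.h.p. The same holds for each minor, with $A$ restricted to the remaining indices.

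At $y=1$ the hypothesis of Lemma \ref{rec} is trivial. Since $|\partial_yQ|\le|Q|/y$, a bound $|Q|\le C$ at height $y$ gives $|Q|\le Cn^\tau$ down to height $yn^{-\tau}$. After finitely many such steps, the lemma applies at every point of $\cD$.

Finally, $(w+b)s(w)$ is the difference of the two values of $P$, so $s(w)\prec\alpha$. The derivatives of $G$ are bounded by $n^2$ on $\cD$. A union bound over a polynomial net therefore makes the estimates simultaneous in $w$. \qed

\subsection{Proof of Theorem \ref{g4mt}}

Here $y\ge y_0$, and we use only the bound $1/y$ for $\|G\|$, $|b_k|$, $|m_1|$ and $|m_2|$. We write $\Lambda$ for any quantity of the form $C(\log n)^C(y^{-3}+y^{-C})$, where $C\ge3$ and the exponents are absolute. Each term estimated by $\Lambda$ below contains at least three factors bounded by $1/y$. Note that $\int_{y_0}^\infty\Lambda\,dy\le n^{C\theta}$.

\emph{Diagonal entries.} Let $g_1,g_2$ be as in Lemma \ref{diag}. By \eqref{schur} and \eqref{covq}, for $i\in I$,
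\[
-1/G_{ii}=w+g_2+e_i',\qquad \|e_i'\|_2\le C(n^{-1}\log n)^{1/2}/y .
\]
Multiply by $G_{ii}$, average over $i$, and use \eqref{trid}. We get
\[
c_n(g_1-m_1)\big(g_1-1/(c_nm_1)\big)=-p^{-1}\sum_iG_{ii}e_i' .
\]
Since $\Im g_1>0$ and $\Im(1/m_1)\le-y$, we obtain $|g_1-m_1|\le y^{-2}p^{-1}\sum_i|e_i'|$. Moreover,
\[
G_{ii}-m_1=G_{ii}m_1\{c_n(g_1-m_1)+e_i'\},\qquad b-m_2=c_n\,b\,m_2\,(g_1-m_1).
\]
Deleting a column changes the normalized traces by $O(1/(ny))$. Hence
\begin{equation}\label{weak}
\|G^{(k)}_{ii}-m_1\|_2+\|b_k-m_2\|_2\le n^{-1/2}\Lambda .
\end{equation}

\emph{Adding one column.} Let $x$ be column $k$ of a matrix in $\cX$. Let $s_k$ be the function $s$ with this column deleted. Put
\[
a=G^{(k)}_Iu,\qquad M=aa^T-p^{-1}(G_I^{(k)})^2 .
\]
By \eqref{schur}, $s-s_k=n^{-1}G_{kk}\,x^TMx$. We can write $M=\sum_l\alpha_la_la_l^T$ with $\sum_l|\alpha_l|=2$ and $|a_l|\le1/y$. Define
\[
O(x)=\sum_{i\ne j}M_{ij}x_ix_j,\quad \chi(x)=\sum_iu_i^2(x_i^2-1),\quad
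N=\sum_i(M_{ii}-m_1^2u_i^2)(x_i^2-1).
\]
Then $x^TMx=\tr M+O+N+m_1^2\chi$. By \eqref{exp},
\begin{equation}\label{dec}
G_{kk}\,x^TMx=b_k\tr M+b_kO(x)+m_1^2m_2\,\chi(x)+\mathcal R(x),
\end{equation}
where
\[
\mathcal R=G_{kk}N+(b_k-m_2)m_1^2\chi+b_kG_{kk}\epsilon_k\,(\tr M+O+m_1^2\chi).
\]
By \eqref{mom}, Rosenthal's inequality and $u_i^2L_i^4\le n^{1+4\tau}$,
\begin{equation}\label{Ochi}
\|b_kO\|_{4,k}\le\Lambda,\qquad \|\chi\|_2\le C\sqrt{\log n},\qquad \|\chi\|_4\le Cn^{1/4+\tau}\log n .
\end{equation}
We claim that
\begin{equation}\label{rem}
|\E_k\mathcal R|\le n^{-1}\Lambda,\qquad \|\mathcal R\|_2\le n^{-1/4+\tau}\Lambda .
\end{equation}

For the first bound, note that $O$, $N$ and $\chi$ have conditional mean zero. So \eqref{dec} and \eqref{exp} give
\[
\E_k\mathcal R=b_k^2\,\E_k\epsilon_kx^TMx+b_k^2\,\E_kG_{kk}\epsilon_k^2x^TMx .
\]
The first term is at most $\Lambda/n$ by \eqref{covq}. For the second it suffices to show that
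\[
\E_k|\epsilon_k|^2|a_l^Tx|^2\le C(\log n)^Cn^{-1}y^{-4}.
\]
For $\epsilon_k^o$ this follows from \eqref{eps} and \eqref{mom}. For $\epsilon_k^d$ it follows from \eqref{pair} and $\E x_i^6\le Cn\log n$.

For the second bound in \eqref{rem}, \eqref{schur} shows that the $i$th coordinate of $a$ is $G^{(k)}_{ii}(u_i-z_i)$, where $z_i=h_i^TG^{(\{k,i\})}u$. By \eqref{mom}, $\|z_i\|_4\le C(\log n)^{1/4}/(\sqrt n\,y)$. Therefore
\[
|M_{ii}-m_1^2u_i^2|\le\frac2y\,u_i^2\,|G^{(k)}_{ii}-m_1|+\frac1{y^2}\Big(2|u_iz_i|+|z_i|^2+\frac1p\Big).
\]
Square, sum over $i$, and use \eqref{weak}. This gives $\|G_{kk}N\|_2\le n^{-1/2}\Lambda$. The second term of $\mathcal R$ obeys the same bound, by \eqref{weak} and independence.

In the third term, H\"older's inequality with \eqref{eps} and \eqref{Ochi} bounds the parts $\epsilon_k(\tr M+O)$ and $\epsilon_k^o\chi$. Their contribution is at most $n^{-1/4+\tau}\Lambda$. For the remaining part, \eqref{pair} gives
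\[
\E_k|\epsilon_k^d\chi|^2\le\frac{C}{n^2y^2}\Big(n\log^2n+\sum_iu_i^4\,\E x_i^8\Big)\le Cy^{-2}n^{-1+4\tau}\log^2n .
\]
This proves \eqref{rem}.

\emph{Exchanging the columns.} Identify a piecewise linear function with the vector of its $K+1$ values. Replace $\Phi$ by its convolution with a centered Gaussian law of covariance $y_0^2$ times the identity. This changes $\Phi$ by $O(y_0\sqrt{\log n})$. The first three derivatives of the new $\Phi$ are bounded by $n^{C\theta}$.

Let $Z_k$ consist of the first $k$ columns of $Y$ and the last $n-k$ columns of $X$. Let $Z_k'$ consist of the unused columns. Put
\[
U_k=\widehat V(Z_k)+\Psi_n\zeta(Z_k').
\]
We must compare $U_0$ with $U_n$. Let $x$ and $x'$ be the $k$th columns of $X$ and $Y$, and put $\bar\chi=\chi(x)+\chi(x')$. By \eqref{dec},
\begin{align*}
U_{k-1}&=U+n^{-1/2}\{\Psi_n\bar\chi+\mathbf O(x)+\mathbf R(x)\},\\
U_k&=U+n^{-1/2}\{\Psi_n\bar\chi+\mathbf O(x')+\mathbf R(x')\}.
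\end{align*}
Here $\mathbf O=\cL(b_kO)$, $\mathbf R=\cL\mathcal R$, and $U$ is independent of $(x,x')$. The term $\Psi_n\bar\chi$ is the same in both lines. By Minkowski's inequality, \eqref{Ochi} and \eqref{rem} hold for $\mathbf O$ and $\mathbf R$ with $n^{C\theta}$ in place of $\Lambda$. Also $|\Psi_n|\le n^{C\theta}$.

Consider either line. Removing $\mathbf R$ changes the expectation of $\Phi$ by at most
\[
n^{C\theta}\Big\{n^{-1/2}\E|\E_k\mathbf R|+n^{-1}\|\mathbf R\|_2\big(\|\bar\chi\|_2+\|\mathbf O\|_2+\|\mathbf R\|_2\big)\Big\}\le n^{-5/4+C\theta}.
\]
Next, Taylor's formula gives
\begin{align*}
\Phi\big(U+n^{-1/2}(\Psi_n\bar\chi+\mathbf O)\big)
&=\Phi(U+n^{-1/2}\Psi_n\bar\chi)+n^{-1/2}\nabla\Phi(U)\cdot\mathbf O\\
&\quad+n^{-1}\nabla^2\Phi(U)\big[\Psi_n\bar\chi+\tfrac12\mathbf O,\ \mathbf O\big]+\mathcal E,
\end{align*}
where $|\mathcal E|\le n^{-3/2+C\theta}|\mathbf O|(|\mathbf O|^2+\bar\chi^2)$. Since $\E|\mathbf O|\bar\chi^2\le\|\mathbf O\|_4\|\bar\chi\|_4\|\bar\chi\|_2$, \eqref{Ochi} gives $\E|\mathcal E|\le n^{-5/4+C\theta}$.

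Now take the expectation over $(x,x')$. Both $\mathbf O$ and $\bar\chi\,\mathbf O$ have mean zero, because each of their monomials contains some coordinate to the first power. The covariance of $\mathbf O$ depends only on the first two moments of the column. The term $\Phi(U+n^{-1/2}\Psi_n\bar\chi)$ is common to the two lines. Consequently
\[
|\E\Phi(U_{k-1})-\E\Phi(U_k)|\le Cn^{-5/4+C\theta}.
\]
Summing over $k$, the total error is $O(n^{-1/4+C\theta}+y_0\sqrt{\log n})$. This is $O(n^{-\theta/2})$ when $\theta$ is small enough. \qed

\section*{References}

\begin{description}
\item Bai, Z. D., Miao, B. Q. and Pan, G. M. (2007). On asymptotics of eigenvectors of large sample covariance matrix. \emph{Ann. Probab.} 35.
\item Bai, Z. D. and Silverstein, J. W. (2010). \emph{Spectral Analysis of Large Dimensional Random Matrices}, 2nd ed. Springer.
\item Bao, Z., Pan, G. and Zhou, W. (2014). Universality for a global property of the eigenvectors of Wigner matrices. \emph{J. Math. Phys.} 55.
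\item Benaych-Georges, F. and Knowles, A. (2016). Lectures on the local semicircle law for Wigner matrices. arXiv:1601.04055.
\item Bloemendal, A., Erd\H os, L., Knowles, A., Yau, H.-T. and Yin, J. (2014). Isotropic local laws for sample covariance and generalized Wigner matrices. \emph{Electron. J. Probab.} 19.
\item Chatterjee, S. (2006). A generalization of the Lindeberg principle. \emph{Ann. Probab.} 34.
\item He, Y., Knowles, A. and Rosenthal, R. (2018). Isotropic self-consistent equations for mean-field random matrices. \emph{Probab. Theory Related Fields} 171.
\item Jiang, D. and Bai, Z. (2021). Generalized four moment theorem and an application to CLT for spiked eigenvalues of high-dimensional covariance matrices. \emph{Bernoulli} 27.
\item Jiang, D., Hou, Z. and Bai, Z. (2019). Generalized four moment theorem with an application to the CLT for the spiked eigenvalues of high-dimensional general Fisher-matrices. arXiv:1904.09236.
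\item Ledoux, M. and Talagrand, M. (1991). \emph{Probability in Banach Spaces}. Springer.
\item Lee, J. O. and Schnelli, K. (2018). Local law and Tracy--Widom limit for sparse random matrices. \emph{Probab. Theory Related Fields} 171.
\item Li, W., Li, Z. and Wang, Q. (2026). On eigenvector statistics of large-dimensional sample covariance matrices with applications. arXiv:2610.12928.
\item Livshyts, G. V. (2021). The smallest singular value of heavy-tailed not necessarily i.i.d.\ random matrices via random rounding. \emph{J. Anal. Math.} 145.
\item Pan, G. M. and Zhou, W. (2008). Central limit theorem for signal-to-interference ratio of reduced rank linear receiver. \emph{Ann. Appl. Probab.} 18.
\item Silverstein, J. W. (1981). Describing the behavior of eigenvectors of random matrices using sequences of measures on orthogonal groups. \emph{SIAM J. Math. Anal.} 12.
\item Silverstein, J. W. (1984). Some limit theorems on the eigenvectors of large dimensional sample covariance matrices. \emph{J. Multivariate Anal.} 15.
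\item Silverstein, J. W. (1989a). On the eigenvectors of large dimensional sample covariance matrices. \emph{J. Multivariate Anal.} 30.
\item Silverstein, J. W. (1989b). On the weak limit of the largest eigenvalue of a large dimensional sample covariance matrix. \emph{J. Multivariate Anal.} 30.
\item Silverstein, J. W. (1990). Weak convergence of random functions defined by the eigenvectors of sample covariance matrices. \emph{Ann. Probab.} 18.
\item Silverstein, J. W. (2022). Weak convergence of a collection of random functions defined by the eigenvectors of large dimensional random matrices. \emph{Random Matrices Theory Appl.} 11.
\item Tao, T. and Vu, V. (2011). Random matrices: universality of local eigenvalue statistics. \emph{Acta Math.} 206.
\item Xi, H., Yang, F. and Yin, J. (2020). Convergence of eigenvector empirical spectral distribution of sample covariance matrices. \emph{Ann. Statist.} 48.
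\item Xia, N., Qin, Y. and Bai, Z. (2013). Convergence rates of eigenvector empirical spectral distribution of large dimensional sample covariance matrix. \emph{Ann. Statist.} 41.
\item Yang, F. (2024). Linear spectral statistics of eigenvectors of anisotropic sample covariance matrices. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 60.
\end{description}

\end{document}
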